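\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}

\title{Second-order coding theorems for two-dimensional channels with memory, with application to intersymbol interference}
\author{Claude}
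\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $e^{o(n)}$, the maximal size of a code on an $n\times n$ array with error probability $\varepsilon\le 1/2$. The result holds for channels on $\Z^2$ with a finite input alphabet, finite-range memory and independent noise satisfying a moment condition. It covers all linear and nonlinear intersymbol interference channels with Gaussian noise, at every signal-to-noise ratio. For these channels, the optimal error probability is asymptotically $\Phi(-\sqrt{2E})$ when Gallager's exponent for the whole array converges to $E\in(0,\infty)$. We also show that every capacity-achieving stationary input has a dispersion. If these dispersions agree, Strassen's expansion holds for all $\varepsilon\in(0,1)$. No mixing condition is imposed on the optimal input, the output or the posterior distribution. The main tool is a central limit theorem for the information density of an arbitrary nearly optimal input, valid after a set of outputs with small perimeter has been deleted.
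\end{abstract}

\noindent{\it MSC 2020: primary 94A24, 60F05; secondary 60G60, 94A40.}

\medskip
\noindent{\it Keywords: channel dispersion, two-dimensional intersymbol interference, random fields, central limit theorems, area law, Gallager function.}

\section{Introduction}

High-density magnetic recording and page-oriented optical memories store data on planar arrays, and each value read from the array depends on several neighbouring symbols, see \cite{CS06,WWKM09}. The standard model is the two-dimensional intersymbol interference channel, ISI channel in short,
\begin{equation}\label{eq:isi}
Y_v=g\big((x_{v+k})_{k\in K}\big)+Z_v,\qquad v\in\Z^2 .
\end{equation}
Here the symbols $x_v$ belong to a finite alphabet, $K\subset\Z^2$ is finite, $g$ is a real function and the $Z_v$ are independent standard normal variables. Let $M^*(n,\varepsilon)$ be the largest number of messages that can be recovered from an $n\times n$ array of outputs with average error probability at most $\varepsilon$.

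For a discrete memoryless channel used $N$ times, Strassen \cite{S62} showed that the logarithm of this number is
\[
NC+\sqrt{NV}\,\Phi^{-1}(\varepsilon)+o(\sqrt N),
\]
where $C$ is the capacity and $V$ the dispersion. After \cite{H09,PPV10}, this expansion became the usual benchmark for codes of finite length. It has been extended to several channels with one-dimensional memory, for instance to Gaussian channels with a power constraint \cite{PPV09}, the Gilbert--Elliott channel \cite{PPV11} and channels with a known state \cite{TT14}. The work on \eqref{eq:isi} that we know of concerns the first-order term, for which bounds and numerical estimates are given in \cite{CS06,SSS08}. To our knowledge, the second-order term for finite-input channels with two-dimensional memory has remained open.

There are three obstacles. The first is geometric. In one dimension, a block can be cut into independent pieces at a bounded cost per cut. In two dimensions, a single cut through the array costs of the order of $n$ nats, which is already the size $\sqrt N=n$ of the term to be found. The second is that the optimal input is unknown. It need not be a Markov field, and several optimal phases may coexist. The third is that the logarithm of the output density is the free energy of a disordered spin system, for which no decay of correlations is available.

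We solve the problem for all $\varepsilon\le1/2$. Let $E_n(\rho)$ be Gallager's function of the $n\times n$ channel. For $\varepsilon<1/2$ we prove
\begin{equation}\label{eq:intro}
\log M^*(n,\varepsilon)=\sup_{0<\rho\le1}\Big\{\frac{E_n(\rho)}{\rho}-\frac{\Phi^{-1}(\varepsilon)^2}{2\rho}\Big\}+o(n).
\end{equation}
The number $E_n(\rho)$ is the value of a convex program which involves no codes. Gallager's random coding bound \cite{G68} gives a lower bound of the same form, with the larger number $2\log(1/\varepsilon)$ in place of $\Phi^{-1}(\varepsilon)^2$. Formula \eqref{eq:intro} identifies the correct constant and includes the converse. We also prove that each capacity-achieving stationary input has a dispersion. If all of them have the same dispersion $V$, then for every $\varepsilon\in(0,1)$
\[
\log M^*(n,\varepsilon)=C_n+n\sqrt V\,\Phi^{-1}(\varepsilon)+o(n),
\]
where $C_n$ is the maximal mutual information of the $n\times n$ channel. If the dispersions differ, we obtain matching bounds only for $\varepsilon\le 1/2$.

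The proof has two main steps. First, we show that any input whose mutual information is within $O(n)$ of the maximum satisfies an area law once a set of outputs with small perimeter is deleted. This means that the information shared between a region and its complement is at most proportional to the perimeter of the region. Second, we show that in the plane the area law forces the information density to be close to a sum of local terms, and therefore conditionally Gaussian. The reason is that a pointwise mutual information is essentially nonnegative, so it cannot have Gaussian fluctuations of the order of its mean.

The idea of playing Gaussian fluctuations against a bound of boundary order is due to Aizenman and Wehr \cite{AW90}. Multiscale versions for spin systems can be found in \cite{DHP24}. We use it in the form of a variance inequality, derived from the Efron--Stein decomposition \cite{ES81}, in which a one-sided bound on average replaces the deterministic bound. Area laws for mutual information are discussed in \cite{WVHC08}, and conditioning on all other outputs is the theme of \cite{VW08}. Our deletion step is related in spirit to the pinning argument of \cite{M08}, where a few observations are added in order to destroy correlations. The observation that good codes have nearly maximal mutual information is taken from \cite{PV14}.

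The rest of the paper is organized as follows. Section \ref{sec2} introduces the channels and states the area law, the variance inequality and the central limit theorem. Section \ref{sec3} contains the coding theorems and their application to \eqref{eq:isi}. The proofs are collected in Section \ref{sec4}.

\section{Area laws and a central limit theorem}\label{sec2}

\subsection{Notations}

We write $\Lambda_n=\{0,\dots,n-1\}^2$ and call a translate of $\Lambda_r$ a square of side $r$. For a finite set $A\subset\Z^2$, $|A|$ is its cardinality and $\partial A$ is the set of nearest-neighbour edges with exactly one endpoint in $A$. Recall that $|A|\le|\partial A|^2/16$. Logarithms are natural, $\Phi$ is the standard normal distribution function, $N$ denotes from now on a standard normal variable, and $d_W$ is the Wasserstein distance of order one. The letter $c$ denotes constants that depend only on the channel and may change from line to line.

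\subsection{Lattice channels}\label{sec2-2}

\begin{Definition}\label{def:channel}
Let $\cX$ be a finite set, $K\subset\Z^2$ a finite set and $(\cY,dy)$ a $\sigma$-finite measure space. For each $a\in\cX^K$ let $w(\cdot|a)$ be a strictly positive probability density on $\cY$. Put
\[
\xi(y)=\max_{a,b}\log\frac{w(y|a)}{w(y|b)},
\]
and assume that for some $\theta>0$
\begin{equation}\label{eq:moment}
\int e^{\theta\xi(y)}w(y|a)\,dy<\infty\qquad\text{for all }a\in\cX^K .
\end{equation}
The associated \emph{lattice channel} maps an input $x\in\cX^{\Z^2}$ to independent outputs $Y_v$ with densities $w(\cdot|x^v)$, where $x^v=(x_{v+k})_{k\in K}$.
\end{Definition}

The definition includes \eqref{eq:isi} and every channel with finite range, finite alphabets and positive transition probabilities. For finite $A$, the density of $Y_A$ given $x$ is $W_A(y|x)=\prod_{v\in A}w(y_v|x^v)$. It depends only on $x_{A+K}$, and we extend laws on $\cX^{A+K}$ to $\cX^{\Z^2}$ by a fixed letter. A code for $\Lambda_n$ consists of codewords in $\cX^{\Lambda_n+K}$ and a decoder which observes $Y_{\Lambda_n}$. We denote by $M^*(n,\varepsilon)$ the maximal size of a code with average error probability at most $\varepsilon$.

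For an input law $P$, define the output density and the information density by
\[
q_A^P(y)=\int W_A(y|x)\,P(dx),\qquad \imath_A^P=\log\frac{W_A(Y_A|X)}{q_A^P(Y_A)} .
\]
We shall also consider $\imath_A^P$ when $X$ has a law other than $P$. If $X$ has law $P$, we put $h_P(A)=I(X;Y_A)=\E\,\imath_A^P$ and, for disjoint $A$ and $B$,
\[
h_P(B|A)=h_P(A\cup B)-h_P(A)=h_P(B)-I(Y_A;Y_B).
\]
The last equality uses the conditional independence of the outputs. Thus $h_P(B|A)$ is nonnegative, nonincreasing in $A$, and at most $|B|\log|\cX^K|$. Finally, let
\[
\Capa(A)=\max_Ph_P(A),\qquad C_n=\Capa(\Lambda_n).
\]
We fix a maximizer $P_A^*$ for each $A$. By the Kuhn--Tucker conditions \cite[Theorem 4.5.1]{G68},
\begin{equation}\label{eq:kkt}
\E\big[\imath_A^{P_A^*}\,\big|\,X=x\big]\le\Capa(A)\quad\text{for all }x,\text{ with equality $P_A^*$-almost surely.}
\end{equation}

We call $F:\cY^A\to\R$ \emph{tame} if $|F(y)-F(y')|\le2\xi(y_v)+2\xi(y_v')$ whenever $y$ and $y'$ differ only at the site $v$. Fixing or integrating out some coordinates preserves this property.

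\begin{Lemma}\label{lem:conc}
For fixed $x$, each $\imath_A^P$ is tame, even with the factor $2$ replaced by $1$. There is $t_0>0$ such that, for every tame $F$ on $\cY^A$ and under every $W_A(\cdot|x)$,
\[
\E e^{t(F-\E F)}\le e^{ct^2|A|}\quad(|t|\le t_0),\qquad \Var F\le c|A|,\qquad \E|F-\E F|^3\le c|A|^{3/2}.
\]
\end{Lemma}

\begin{Proposition}\label{prop:cap}
The capacity $C=\lim_nC_n/n^2$ exists, and there is a constant $c_1$ such that
\begin{equation}\label{eq:cap}
C|A|\le\Capa(A)\le C|A|+c_1|\partial A|\qquad\text{for all finite }A\subset\Z^2 .
\end{equation}
For a stationary input law $\mu$, the rate $I(\mu)=\lim_nh_\mu(\Lambda_n)/n^2=\inf_n h_\mu(\Lambda_n)/n^2$ exists and is at most $C$. If $I(\mu)=C$, then
\begin{equation}\label{eq:areamu}
h_\mu(B|\Lambda_n\setminus B)\ge C|B|-c_1|\partial B|\qquad\text{for all }n\text{ and }B\subset\Lambda_n .
\end{equation}
\end{Proposition}
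\begin{proof}[Proof of Lemma \ref{lem:conc} and Proposition \ref{prop:cap}]
See Section \ref{sec4-1}.
\end{proof}

\subsection{The area law and a variance inequality}\label{sec2-3}

\begin{Definition}
A pair $(P,A)$ of an input law and a finite set is \emph{$\lambda$-regular} if
\[
h_P(B|A\setminus B)\ge C|B|-\lambda|\partial B|\qquad\text{for all }B\subset A .
\]
\end{Definition}

By \eqref{eq:cap}, a $\lambda$-regular pair satisfies the area law $I(Y_B;Y_{A\setminus B})\le(\lambda+c_1)|\partial B|$. A good code is far from regular, since a missing part of the codeword can be decoded from the remaining outputs. The next lemma shows that a small deletion removes this effect.

\begin{Lemma}\label{lem:reg}
Let $h_P(\Lambda_n)\ge Cn^2-an$ and $\lambda>c_1$. Then there is $S\subset\Lambda_n$ such that $(P,\Lambda_n\setminus S)$ is $\lambda$-regular and
\[
|\partial S|\le\frac{a+4c_1}{\lambda-c_1}\,n .
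\]
\end{Lemma}
\begin{proof}
Choose $S\subset\Lambda_n$ which maximizes
\[
\Psi(S)=h_P(\Lambda_n\setminus S)-C|\Lambda_n\setminus S|-\lambda|\partial S| .
\]
By \eqref{eq:cap}, $-an\le\Psi(\emptyset)\le\Psi(S)\le c_1(4n+|\partial S|)-\lambda|\partial S|$, which is the bound on $|\partial S|$. For $B\subset\Lambda_n\setminus S$, we have $\Psi(S\cup B)\le\Psi(S)$ and $|\partial(S\cup B)|\le|\partial S|+|\partial B|$. These two inequalities give regularity.
\end{proof}

The following inequality takes the place of a mixing condition.

\begin{Proposition}\label{prop:var}
For every $\eta>0$ there are integers $J\ge1$ and $r_0<\dots<r_J$, each $r_{k-1}$ dividing $r_k$, with the following property. Let $A$ be finite, let $\cP_J$ be a family of disjoint squares of side $r_J$ in $A$, and let $A_0$ be the set of sites of $A$ that they do not cover. Let $\cP_k$ be the subdivision of $\cP_J$ into squares of side $r_k$. Let $X$ have any law, and let $G=G(X,Y_A)$ be tame in $Y_A$ for each value of $X$. Assume that for every $B\in\cP_k$, $1\le k\le J$, there is an integrable variable $U_B$ such that
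\[
\E e^{-U_B}\le1\qquad\text{and}\qquad G-U_B\ \text{ is a function of }(X,Y_{A\setminus B}).
\]
Then
\begin{equation}\label{eq:var}
\E\Var(G|X)\le\eta|A|+\frac{\eta}{J}\sum_{k=1}^Jr_k\sum_{B\in\cP_k}\E U_B+c|A_0| .
\end{equation}
\end{Proposition}
\begin{proof}
See Section \ref{sec4-2}.
\end{proof}

\begin{Remark}
If $\E U_B\le\lambda r_k$ for $B\in\cP_k$, the middle term of \eqref{eq:var} is at most $\eta\lambda|A|$. This is where the dimension matters. The perimeter of a square has the same order as the square root of its area, and the corresponding statement for cubes in $\Z^3$ is false.
\end{Remark}

\subsection{Central limit theorem for the information density}\label{sec2-4}

Let $\cM$ be the set of stationary input laws $\mu$ with $I(\mu)=C$.

\begin{Proposition}\label{prop:V}
The set $\cM$ is nonempty. For $\mu\in\cM$ and $X$ with law $\mu$, the limit
\[
V(\mu)=\lim_{n\to\infty}V_n(\mu),\qquad V_n(\mu)=n^{-2}\,\E\Var\big(\imath^\mu_{\Lambda_n}\,\big|\,X\big),
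\]
exists, and $V(\mu)\le c$.
\end{Proposition}

We call $V(\mu)$ the dispersion of $\mu$ and put $V_-=\inf_{\cM}V(\mu)$ and $V_+=\sup_{\cM}V(\mu)$.

\begin{Theorem}\label{thm:clt}
Let $n$ run through a sequence tending to infinity, and let $P_n$ be input laws with $h_{P_n}(\Lambda_n)\ge Cn^2-O(n)$. Then there are sets $S_n\subset\Lambda_n$ with $|\partial S_n|=o(n)$ and sets $\Gamma_n\subset\cX^{\Lambda_n+K}$ with $P_n(\Gamma_n)\to1$ for which the following holds. Put $A_n=\Lambda_n\setminus S_n$, and let $m_n(x)$ and $n^2\sigma_n(x)^2$ be the mean and the variance of $\imath_{A_n}^{P_n}$ given $X=x$. Then, uniformly in $x\in\Gamma_n$,
\[
d_W\Big(\mathrm{Law}\Big(\frac{\imath^{P_n}_{A_n}-m_n(x)}{n}\,\Big|\,X=x\Big),\ \mathrm{Law}\big(\sigma_n(x)N\big)\Big)\to0,
\qquad
\mathrm{dist}\big(\sigma_n(x)^2,[V_-,V_+]\big)\to0 .
\]
\end{Theorem}
\begin{proof}[Proof of Proposition \ref{prop:V} and Theorem \ref{thm:clt}]
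See Section \ref{sec4-3}.
\end{proof}

\begin{Remark}
No stationarity is required of $P_n$. In particular, $P_n$ may be the uniform law on an optimal code of size $M$. In that case the information density of the whole square never exceeds $\log M$, while its mean is $\log M-O(n)$. It therefore has no nondegenerate Gaussian limit on the scale $n$, and the deletion of $S_n$ cannot be omitted when $V_->0$.
\end{Remark}

\section{Second-order coding theorems}\label{sec3}

\subsection{Preliminaries}\label{sec3-1}

For $0\le\rho\le1$, Gallager's function of the $n\times n$ channel is $E_n(\rho)=\max_PE_n(\rho,P)$, where
\[
E_n(\rho,P)=-\log\int\Big(\sum_xP(x)W_{\Lambda_n}(y|x)^{1/(1+\rho)}\Big)^{1+\rho}dy .
\]
For $\rho>0$ we write $F_n(\rho)=E_n(\rho)/\rho$. The next lemma collects standard facts from \cite{G68,Si69}.

\begin{Lemma}\label{lem:gal}
Let $X$ have law $P$, let $0<\rho\le1$ and put $\tau=\rho/(1+\rho)$.
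\begin{enumerate}[(i)]
\item For every positive probability density $q$ on $\cY^{\Lambda_n}$,
\[
\E\exp\Big(-\tau\log\frac{W_{\Lambda_n}(Y|X)}{q(Y)}\Big)\le e^{-\tau E_n(\rho,P)/\rho}.
\]
In particular, $E_n(\rho,P)/\rho\le h_P(\Lambda_n)$.
\item For every $D\subset\Lambda_n$, we have $E_n(\rho,P)\ge-\log\E\exp(-\rho\,\imath_D^P)$.
\item $F_n$ is nonincreasing, $F_n\le C_n$, and $F_n(\rho)\ge C_n-c\rho n^2$ for $\rho\le t_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
See Section \ref{sec4-4}.
\end{proof}

\subsection{The maximal size of a code}\label{sec3-2}

Both coding theorems follow from one pair of bounds.

\begin{Proposition}\label{prop:coding}
Let $\varepsilon\in(0,1)$ and $\zeta=\Phi^{-1}(\varepsilon)$, and let $n$ run through a sequence tending to infinity.
\begin{enumerate}[(i)]
\item If $t_n\to t\in(0,\infty)$, there are a subsequence and a number $\sigma\in[\sqrt{V_-},\sqrt{V_+}]$ such that
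\[
\log M^*(n,\varepsilon)\ge F_n(t_n/n)+n\big(t\sigma^2/2+\zeta\sigma\big)-o(n).
\]
\item There are a subsequence and a number $\sigma\in[\sqrt{V_-},\sqrt{V_+}]$ such that, for every $t>0$,
\[
\log M^*(n,\varepsilon)\le F_n(t/n)+n\big(t\sigma^2/2+\zeta\sigma\big)+o(n).
\]
\end{enumerate}
\end{Proposition}

For $z>0$ define
\[
R_n(z)=\sup_{0<\rho\le1}\Big\{F_n(\rho)-\frac{z^2}{2\rho}\Big\}.
\]

\begin{Theorem}\label{thm:main}
For every lattice channel and every $z>0$,
\[
\log M^*\big(n,\Phi(-z)\big)=R_n(z)+o(n).
\]
\end{Theorem}

\begin{Theorem}\label{thm:strassen}
For every lattice channel and every $\varepsilon\in(0,1)$, all limit points of
\[
\frac{\log M^*(n,\varepsilon)-C_n}{n}
\]
lie between $\sqrt{V_-}\,\Phi^{-1}(\varepsilon)$ and $\sqrt{V_+}\,\Phi^{-1}(\varepsilon)$. In particular, $\log M^*(n,1/2)=C_n+o(n)$. If $V_-=V_+=V$, then
\[
\log M^*(n,\varepsilon)=C_n+n\sqrt V\,\Phi^{-1}(\varepsilon)+o(n).
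\]
\end{Theorem}
\begin{proof}[Proof of Proposition \ref{prop:coding} and Theorems \ref{thm:main} and \ref{thm:strassen}]
See Section \ref{sec4-4}.
\end{proof}

\begin{Remark}
The condition $V_-=V_+$ holds whenever the capacity-achieving stationary input is unique. It can fail already for memoryless channels \cite{S62,PPV10}. In two dimensions, different optimal inputs may also lose different amounts of information along the boundary of $\Lambda_n$. These losses are of order $n$ and compete with the dispersion term. The maximization in $R_n(z)$ accounts for this competition, which is why Theorem \ref{thm:main} needs no uniqueness assumption.
\end{Remark}

\begin{Remark}
By \eqref{eq:cap}, $0\le C_n-Cn^2\le4c_1n$. We do not claim that $(C_n-Cn^2)/n$ converges. We also do not determine the second-order term when $\varepsilon>1/2$ and $V_-<V_+$, and our method gives no useful rate for the error $o(n)$.
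\end{Remark}

\subsection{Example: intersymbol interference with Gaussian noise}\label{sec3-3}

For the channel \eqref{eq:isi}, $\xi(y)$ grows at most linearly in $|y|$, so that \eqref{eq:moment} holds. Since $g$ is arbitrary, all linear filters, all nonlinearities and all signal-to-noise ratios are included.

\begin{Proposition}\label{prop:pos}
If $g$ is not constant, the channel \eqref{eq:isi} has $C>0$ and $V_->0$.
\end{Proposition}

Let $\varepsilon^*(n,M)$ be the smallest average error probability of a code of size $M$ for $\Lambda_n$, and let
\[
\mathcal E_n(M)=\max_{0\le\rho\le1}\{E_n(\rho)-\rho\log M\}
\]
be Gallager's exponent of the whole array. The random coding bound states that $\varepsilon^*(n,M)\le e^{-\mathcal E_n(M)}$. We obtain the exact limit.

\begin{Corollary}\label{cor:error}
Consider \eqref{eq:isi} with nonconstant $g$, or any lattice channel with $V_->0$. If $\mathcal E_n(M_n)\to E\in(0,\infty)$, then
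\[
\varepsilon^*(n,M_n)\to\Phi\big(-\sqrt{2E}\big).
\]
\end{Corollary}
\begin{proof}[Proof of Proposition \ref{prop:pos} and Corollary \ref{cor:error}]
See Section \ref{sec4-5}.
\end{proof}

\section{Proofs}\label{sec4}

\subsection{Proofs of Section \ref{sec2-2}}\label{sec4-1}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
We have
\[
\frac{q_A^P(y)}{W_A(y|x)}=\int\prod_{v\in A}\frac{w(y_v|\tilde x^v)}{w(y_v|x^v)}\,P(d\tilde x),
\]
and the factor with index $v$ lies between $e^{-\xi(y_v)}$ and $e^{\xi(y_v)}$. This proves the first assertion.

Let $F$ be tame and reveal the outputs one at a time. The martingale differences of $F$ satisfy $|\Delta_v|\le2\xi(Y_v)+2\E\xi(Y_v)$. By \eqref{eq:moment}, for $|t|\le t_0=\min(1,\theta/4)$ the conditional expectation of $e^{t\Delta_v}$ is at most $1+ct^2$. The exponential bound follows by iteration. The choice $t=\pm t_0|A|^{-1/2}$ gives the two moment bounds.
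\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
We first recall Shearer's inequality \cite{CGFS86}. For finite sets $A,D$ and every $P$,
\begin{equation}\label{eq:shearer}
|A|\,h_P(D)\le\sum_{u\in\Z^2}h_P\big((A+u)\cap D\big).
\end{equation}
Indeed, order $D$ lexicographically and put $d_v=h_P(\{v\}|\{v'\in D:v'<v\})$. Then $h_P(D)=\sum_{v\in D}d_v$ and $h_P(B)\ge\sum_{v\in B}d_v$ for $B\subset D$. Moreover, each $v$ belongs to exactly $|A|$ translates of $A$.

For $D=\Lambda_L$, only $L^2+O(L)$ terms in \eqref{eq:shearer} are nonzero. Hence $\limsup_LC_L/L^2\le\Capa(A)/|A|$ for every nonempty $A$. This gives the existence of $C$ and the lower bound in \eqref{eq:cap}. The same argument shows that $I(\mu)$ exists and equals the stated infimum. Clearly $I(\mu)\le C$.

For disjoint $A$ and $B$, let $B^\circ=\{v\in B:(v+K)\cap(A+K)=\emptyset\}$. Every site of $B\setminus B^\circ$ is within bounded distance of $A$, and hence of both $\partial A$ and $\partial B$. We may use independent optimal inputs for $A$ and $B^\circ$, so that
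\begin{equation}\label{eq:super}
\Capa(A\cup B)\ge\Capa(A)+\Capa(B^\circ)\ge\Capa(A)+\Capa(B)-c\min(|\partial A|,|\partial B|).
\end{equation}
Let $A\subset\Lambda_\ell$ and $L=j\ell$. Tile $\Lambda_L$ by $j^2$ translates of $\Lambda_\ell$, and let $A'$ be the union of the corresponding translates of $A$. Repeated use of \eqref{eq:super}, together with the lower bound in \eqref{eq:cap} for $\Lambda_L\setminus A'$, gives
\[
C_L\ge j^2\Capa(A)+C(L^2-j^2|A|)-cj^2|\partial A| .
\]
Dividing by $j^2$ and letting $j\to\infty$ proves the upper bound in \eqref{eq:cap}.

Finally, let $I(\mu)=C$ and $B\subset\Lambda_\ell$, and define $B'\subset\Lambda_L$ in the same way. The chain rule, stationarity and \eqref{eq:cap} yield
\begin{align*}
CL^2\le h_\mu(\Lambda_L)&\le h_\mu(\Lambda_L\setminus B')+j^2h_\mu(B|\Lambda_\ell\setminus B)\\
&\le C(L^2-j^2|B|)+c_1(4L+j^2|\partial B|)+j^2h_\mu(B|\Lambda_\ell\setminus B).
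\end{align*}
Dividing by $j^2$ and letting $j\to\infty$ proves \eqref{eq:areamu}.
\end{proof}

\subsection{Proof of Section \ref{sec2-3}}\label{sec4-2}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Fix $\delta\in(0,1)$ and define $\kappa>0$ by
\[
3\kappa=\Phi\big(-(2+\delta^{-1})\delta^{-1/2}\big).
\]
We take $r_k=r_0L^k$, where $e^{-r_0}\le\delta\kappa$ and the integers $L$ and $J$ are chosen below. Put
\[
\cF_B=\sigma(X,Y_{A\setminus B}),\qquad a_k=\sum_{B\in\cP_k}\E\Var(G|\cF_B).
\]
By Lemma \ref{lem:conc}, $\Var(G|\cF_B)\le c|B|$, so $a_0\le c|A|$. Given $X$, we apply the Efron--Stein inequality to the squares of $\cP_J$ and the single sites of $A_0$, and obtain
\begin{equation}\label{eq:es}
\E\Var(G|X)\le a_J+c|A_0| .
\end{equation}

\emph{Step 1: comparison of consecutive scales.} Let $B\in\cP_k$ with $k\ge1$, and let $b$ range over the $L^2$ squares of $\cP_{k-1}$ contained in $B$. Conditionally on $\cF_B$, the vectors $Y_b$ are independent. Let $G-\E[G|\cF_B]=\sum_{I\ne\emptyset}G_I$ be the corresponding orthogonal decomposition \cite{ES81}, indexed by sets $I$ of such squares. Write
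\[
G_b=\E[G|\cF_B,Y_b]-\E[G|\cF_B],\qquad H_B=\sum_{|I|\ge2}G_I .
\]
Then
\[
\sum_b\E\Var(G|\cF_b)-\E\Var(G|\cF_B)=\sum_{I\neq\emptyset}(|I|-1)\,\E G_I^2\ge\E H_B^2 .
\]
Consequently, the sequence $(a_k)$ is nonincreasing and
\begin{equation}\label{eq:defect}
\sum_{B\in\cP_k}\E H_B^2\le a_{k-1}-a_k .
\end{equation}

\emph{Step 2: the one-sided bound.} Put $r=r_k$ and define the $\cF_B$-measurable variables
\[
s^2=\sum_b\E[G_b^2|\cF_B],\quad f=\E[H_B^2|\cF_B],\quad u=\E[U_B|\cF_B],\quad p=\Prob(U_B\le-r\,|\,\cF_B).
\]
We have $\Var(G|\cF_B)=s^2+f$. Since $G-U_B$ is $\cF_B$-measurable,
\[
U_B=u+\sum_bG_b+H_B .
\]
We claim that, if $L$ is large enough in terms of $\delta$,
\begin{equation}\label{eq:claim}
s^2\ge\delta r^2,\quad u\le r/\delta,\quad f\le\kappa r^2\qquad\Longrightarrow\qquad p\ge\kappa .
\end{equation}
Conditionally on $\cF_B$, the $G_b$ are independent, centered and tame. By Lemma \ref{lem:conc}, the sum of their third absolute moments is at most $cL^2(r/L)^3=cr^3/L$. If $s^2\ge\delta r^2$, the Berry--Esseen theorem \cite[Section XVI.5]{F71} therefore gives
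\[
\Prob\Big(\sum_bG_b\le-(2+\delta^{-1})r\,\Big|\,\cF_B\Big)\ge3\kappa-\frac{c}{\delta^{3/2}L}\ge2\kappa
\]
for large $L$. If $f\le\kappa r^2$, then $\Prob(H_B>r|\cF_B)\le\kappa$. On the event that $\sum_bG_b\le-(2+\delta^{-1})r$ and $H_B\le r$, the bound $u\le r/\delta$ implies $U_B\le-r$. This proves \eqref{eq:claim}.

\emph{Step 3: summation.} By \eqref{eq:claim} and $\Var(G|\cF_B)\le cr^2$,
\begin{align*}
\Var(G|\cF_B)&\le\delta r^2+f+cr^2\big(\mathbf 1_{\{u>r/\delta\}}+\mathbf 1_{\{f>\kappa r^2\}}+\mathbf 1_{\{p\ge\kappa\}}\big)\\
&\le\delta r^2+c\delta r\,u^++\frac{c}{\kappa}f+\frac{c}{\kappa}r^2p .
\end{align*}
The assumption $\E e^{-U_B}\le1$ gives $\E p\le e^{-r}\le\delta\kappa$. It also gives $\E U_B\ge0$ and $\E U_B^-\le1$, whence $\E u^+\le\E U_B+1$. We take expectations, sum over the at most $|A|/r^2$ squares of $\cP_k$ and use \eqref{eq:defect}. The result is
\[
a_k\le c\delta|A|+c\delta\,r_k\sum_{B\in\cP_k}\E U_B+\frac c\kappa(a_{k-1}-a_k).
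\]
Since $a_J\le a_k$, averaging over $k=1,\dots,J$ gives
\[
a_J\le c\delta|A|+\frac{c\delta}{J}\sum_{k=1}^Jr_k\sum_{B\in\cP_k}\E U_B+\frac{c|A|}{\kappa J}.
\]
Choose $J\ge1/(\kappa\delta)$, with $\delta$ a small multiple of $\eta$. Then \eqref{eq:var} follows from \eqref{eq:es}.
\end{proof}

\subsection{Proofs of Section \ref{sec2-4}}\label{sec4-3}

Call a sequence $(P_n,A_n)$ \emph{regular} if all its pairs are $\lambda$-regular for one fixed $\lambda$, and
\[
A_n\subset\Lambda_n,\qquad|A_n|\ge n^2/2,\qquad|\partial A_n|=O(n).
\]
Let $\mu_n$ be the law of $(X_{u+v})_{v\in\Z^2}$, where $X$ has law $P_n$ and $u$ is independent and uniform on $A_n$. By compactness, $\mu_n$ converges weakly along subsequences. Any limit is stationary, because $|\partial A_n|=o(|A_n|)$.

Suppose that $\mu_n\to\mu$. For $\ell\ge1$ and $u\in\Lambda_\ell$, let $\mathcal T_{n,u}$ be the set of those squares $\Lambda_\ell+u+\ell z$, $z\in\Z^2$, which are contained in $A_n$. With $X$ distributed according to $P_n$, put
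\[
G_{n,u}=\sum_{T\in\mathcal T_{n,u}}\imath_T^\mu-\imath_{A_n}^{P_n}.
\]
Note that each square $T\subset A_n$ of side $\ell$ belongs to $\mathcal T_{n,u}$ for exactly one $u$.

\begin{Lemma}\label{lem:local}
Let $(P_n,A_n)$ be regular with $\mu_n\to\mu$. Then $\mu\in\cM$ and
\begin{equation}\label{eq:local}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1{\ell^2n^2}\sum_{u\in\Lambda_\ell}\E\Var(G_{n,u}|X)=0 .
\end{equation}
Moreover, with $v_n=\Var(\imath^{P_n}_{A_n}|X)$ and $v_T=\Var(\imath_T^\mu|X)$,
\begin{equation}\label{eq:localvar}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1{n^2}\,\E\Big|v_n-\frac1{\ell^2}\sum_{T\subset A_n}v_T\Big|=0,
\end{equation}
where the sum runs over squares of side $\ell$.
\end{Lemma}
\begin{proof}
Regularity with $B=A_n$ gives $h_{P_n}(A_n)\ge C|A_n|-O(n)$. Fix $\ell$. By \eqref{eq:shearer} and the concavity of mutual information in the input law,
\[
\ell^2h_{P_n}(A_n)\le\sum_{u\in A_n}h_{P_n}(\Lambda_\ell+u)+O(n)\le|A_n|\,h_{\mu_n}(\Lambda_\ell)+O(n).
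\]
Hence $h_\mu(\Lambda_\ell)\ge C\ell^2$ for every $\ell$, that is, $\mu\in\cM$.

Fix $\eta>0$, take $r_0,\dots,r_J$ from Proposition \ref{prop:var}, and let $\ell\ge r_J$. Place $\lfloor\ell/r_J\rfloor^2$ disjoint squares of side $r_J$ in each $T\in\mathcal T_{n,u}$, always in the same positions relative to $T$. They form $\cP_J$ and leave at most $2r_Jn^2/\ell+O(n)$ sites of $A=A_n$ uncovered. The function $G_{n,u}$ is tame by Lemma \ref{lem:conc}, since each site occurs in at most two of its terms. For $B\in\cP_k$ with $B\subset T$, put
\[
U_B=\big(\imath_T^\mu-\imath^\mu_{T\setminus B}\big)-\big(\imath_A^{P_n}-\imath^{P_n}_{A\setminus B}\big)
=\log\frac{q^{P_n}(Y_B|Y_{A\setminus B})}{q^\mu(Y_B|Y_{T\setminus B})}.
\]
Here the numerator and the denominator are conditional output densities. The variable $G_{n,u}-U_B$ does not depend on $Y_B$. Since $Y_A$ has density $q_A^{P_n}$, we have $\E e^{-U_B}=1$. By regularity,
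\[
\E U_B\le\E\big[\imath_T^\mu-\imath^\mu_{T\setminus B}\big]-C|B|+\lambda|\partial B| .
\]
The conditional mean of $\imath_T^\mu-\imath^\mu_{T\setminus B}$ given $X$ is a function of finitely many input letters. We average over all squares $T\subset A_n$ of side $\ell$, keeping the position of $B$ in $T$ fixed. As $\mu_n\to\mu$, the average of the expectation on the right converges to
\[
h_\mu(B|T\setminus B)\le\Capa(B)\le C|B|+c_1|\partial B| .
\]
Thus the average of $\E U_B$ is at most $4(c_1+\lambda)r_k+o(1)$. We now average \eqref{eq:var} over $u\in\Lambda_\ell$. This shows that the upper limit in $n$ in \eqref{eq:local} is at most
\[
\eta+4\eta(c_1+\lambda)+c\,r_J/\ell .
\]
Letting $\ell\to\infty$ and then $\eta\to0$ proves \eqref{eq:local}.

Given $X$, the variables $\imath_T^\mu$, $T\in\mathcal T_{n,u}$, are independent, and their sum has variance $\tilde v_{n,u}=\sum_{T\in\mathcal T_{n,u}}v_T$. Therefore
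\begin{equation}\label{eq:sd}
\big|\sqrt{v_n}-\sqrt{\tilde v_{n,u}}\big|\le\Var(G_{n,u}|X)^{1/2}.
\end{equation}
Both $v_n$ and $\tilde v_{n,u}$ are at most $cn^2$. Averaging over $u$ and using \eqref{eq:local} gives \eqref{eq:localvar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Lemma \ref{lem:reg}, applied to $P^*_{\Lambda_n}$ with a large $\lambda$, produces a regular sequence. By Lemma \ref{lem:local}, $\cM$ is nonempty.

Let $\mu\in\cM$. By \eqref{eq:areamu}, the sequence $(\mu,\Lambda_n)$ is regular, and its limit is $\mu$. Taking expectations in \eqref{eq:localvar} gives
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}|V_n(\mu)-V_\ell(\mu)|=0 .
\]
Hence $(V_n(\mu))$ is a Cauchy sequence. The bound on its limit follows from Lemma \ref{lem:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We first show that every regular sequence $(P_n,A_n)$ satisfies, in probability,
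\begin{equation}\label{eq:two}
\frac1n\,d_W\Big(\mathrm{Law}\big(\imath^{P_n}_{A_n}-m_n(X)\,\big|\,X\big),\mathrm{Law}\big(\sqrt{v_n}\,N\,\big|\,X\big)\Big)\to0,
\qquad
\mathrm{dist}\Big(\frac{v_n}{|A_n|},[V_-,V_+]\Big)\to0 .
\end{equation}
By passing to subsequences, we may assume that $\mu_n\to\mu$.

Consider a sum of independent centered variables with total variance $s^2$, whose third absolute moments add up to $\beta$. Its distance $d_W$ from the law of $sN$ is at most $\beta/s^2$, see \cite{Go10}. It is also at most $2s$, and hence at most $2\beta^{1/3}$. We apply this, given $X$, to the centered variables $\imath_T^\mu$ with $T\in\mathcal T_{n,u}$. Here $\beta\le c\ell n^2$ by Lemma \ref{lem:conc}. Together with \eqref{eq:sd}, this bounds the first expression in \eqref{eq:two} by
\[
\frac{2}{n}\Var(G_{n,u}|X)^{1/2}+c\Big(\frac{\ell}{n}\Big)^{1/3}
\]
for every $\ell$ and $u$. The first assertion in \eqref{eq:two} now follows from \eqref{eq:local}.

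Suppose that the second assertion fails. Along a subsequence there are then sets $\Omega_n$ of inputs with $P_n(\Omega_n)\to p>0$, and a number $\eta>0$, such that $v_n/|A_n|\ge V_++\eta$ on $\Omega_n$. The other possibility, $v_n/|A_n|\le V_--\eta$, is treated in the same way. Define $\mu_n'$ like $\mu_n$, with $P_n(\cdot|\Omega_n)$ in place of $P_n$. We may assume that $\mu_n'\to\mu'$. Then $\mu'$ is stationary and $\mu=p\mu'+(1-p)\mu''$ for a stationary law $\mu''$. Since
\[
C\ell^2\le h_\mu(\Lambda_\ell)\le p\,h_{\mu'}(\Lambda_\ell)+(1-p)C_\ell+\log2,
\]
we have $\mu'\in\cM$. Restricting \eqref{eq:localvar} to $\Omega_n$ shows that
\begin{equation}\label{eq:mup}
\liminf_{\ell\to\infty}\ \ell^{-2}\,\E_{\mu'}\Var\big(\imath_{\Lambda_\ell}^\mu\,\big|\,X\big)\ge V_++\eta .
\end{equation}
The difference $U=\imath^\mu_{\Lambda_\ell}-\imath^{\mu'}_{\Lambda_\ell}=\log(q^{\mu'}_{\Lambda_\ell}/q^\mu_{\Lambda_\ell})(Y)$ satisfies $U\le\log(1/p)$ and $\E_{\mu'}e^{-U}=1$. Hence $\E_{\mu'}U^2$ is bounded in $\ell$. We may therefore replace $\imath^\mu_{\Lambda_\ell}$ by $\imath^{\mu'}_{\Lambda_\ell}$ in \eqref{eq:mup}. This gives $V(\mu')\ge V_++\eta$, a contradiction. Thus \eqref{eq:two} holds.

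Now let $P_n$ be as in the theorem, with $h_{P_n}(\Lambda_n)\ge Cn^2-an$. For each integer $\lambda>c_1$, Lemma \ref{lem:reg} provides sets $S_n^\lambda$ with $|\partial S_n^\lambda|\le(a+4c_1)n/(\lambda-c_1)$. For large $\lambda$, the isoperimetric inequality shows that $(P_n,\Lambda_n\setminus S_n^\lambda)$ is a regular sequence, so that \eqref{eq:two} holds for it. Choose $\lambda_n\to\infty$ so slowly that \eqref{eq:two} remains true for $S_n=S_n^{\lambda_n}$. Then $|\partial S_n|=o(n)$ and $|A_n|/n^2\to1$. Convergence in probability gives the sets $\Gamma_n$.
\end{proof}

\subsection{Proofs of Sections \ref{sec3-1} and \ref{sec3-2}}\label{sec4-4}

\begin{proof}[Proof of Lemma \ref{lem:gal}]
Put $\alpha=1/(1+\rho)=1-\tau$. The left-hand side of (i) equals
\[
\int\Big(\sum_xP(x)W_{\Lambda_n}(y|x)^\alpha\Big)q(y)^{1-\alpha}dy,
\]
which is at most $e^{-\alpha E_n(\rho,P)}$ by H\"older's inequality. Since $\alpha=\tau/\rho$, this is the claim. The choice $q=q^P_{\Lambda_n}$ and Jensen's inequality give the second statement in (i).

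For (ii), Minkowski's inequality in the variables $y_{\Lambda_n\setminus D}$ and then Jensen's inequality give
\[
e^{-E_n(\rho,P)}\le\int\Big(\sum_xP(x)W_D(y|x)^\alpha\Big)^{1+\rho}dy
=\E\Big[\E\big[e^{-\tau\imath_D^P}\,\big|\,Y_D\big]^{1+\rho}\Big]\le\E e^{-\rho\,\imath_D^P}.
\]

For (iii), $E_n(\cdot,P)$ is concave by H\"older's inequality and vanishes at $0$, so $F_n$ is nonincreasing. The upper bound follows from (i). The lower bound follows from (ii) with $P=P^*_{\Lambda_n}$, together with \eqref{eq:kkt} and Lemma \ref{lem:conc}.
\end{proof}

We record some consequences of Theorem \ref{thm:clt}, using its notation. Put
\[
\hat m_n(x)=m_n(x)+C|S_n| .
\]
By Lemma \ref{lem:conc}, the variables $(\imath^{P_n}_{A_n}-m_n(x))/n$ have asymptotically bounded exponential moments of every order. Hence, uniformly in $x\in\Gamma_n$ and for $s$ in bounded sets,
\begin{equation}\label{eq:mgf}
\E\Big[e^{s(\imath^{P_n}_{A_n}-m_n(x))/n}\,\Big|\,X=x\Big]=e^{s^2\sigma_n(x)^2/2+o(1)} .
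\end{equation}
We shall compare the channel with the output density
\[
\hat q_n=q_{A_n}^{P_n}\otimes q_{S_n}^{P^*_{S_n}},\qquad\text{for which}\qquad
\hat\imath_n:=\log\frac{W_{\Lambda_n}(Y|X)}{\hat q_n(Y)}=\imath^{P_n}_{A_n}+\imath_{S_n}^{P^*_{S_n}}.
\]
Given $X=x$, the two summands are independent. By \eqref{eq:kkt}, \eqref{eq:cap} and $|S_n|=o(n^2)$, we have uniformly in $x$
\begin{equation}\label{eq:Spart}
\E\big[\imath_{S_n}^{P^*_{S_n}}\,\big|\,X=x\big]\le C|S_n|+o(n),\qquad\Var\big(\imath_{S_n}^{P^*_{S_n}}\,\big|\,X=x\big)=o(n^2).
\end{equation}
The next lemma puts the deleted region back into use.

\begin{Lemma}\label{lem:refill}
Let $\Gamma_n'\subset\Gamma_n$ satisfy $P_n(\Gamma_n')\ge n^{-3}$. Suppose that $\sigma_n\to\sigma$ uniformly on $\Gamma_n'$ and that $\hat m_n\ge b_n$ on $\Gamma_n'$. Then there are input laws $P_n'$ and sets $D_n\subset\Lambda_n$ such that, under $P_n'$,
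\[
\imath^{P_n'}_{D_n}\ge b_n+nN_n .
\]
Here $N_n$ converges in distribution to $\sigma N$, and $\E e^{sN_n}\to e^{s^2\sigma^2/2}$ for all $s\in\R$.
\end{Lemma}
\begin{proof}
Let $S_n^\circ=\{v\in S_n:(v+K)\cap(A_n+K)=\emptyset\}$, so that $|S_n\setminus S_n^\circ|\le c|\partial S_n|=o(n)$. Define $P_n'$ by drawing the input on $A_n+K$ from $P_n(\cdot|\Gamma_n')$ and, independently, the input on $S_n^\circ+K$ from $P^*_{S_n^\circ}$. Put $D_n=A_n\cup S_n^\circ$. The information density on $D_n$ is the sum of those on $A_n$ and on $S_n^\circ$, and these are independent.

Since $q^{P_n'}_{A_n}\le n^3q^{P_n}_{A_n}$, the first summand is at least $\imath^{P_n}_{A_n}-3\log n$. By \eqref{eq:kkt} and \eqref{eq:cap}, the second has conditional mean $\Capa(S_n^\circ)\ge C|S_n|-o(n)$. By Lemma \ref{lem:conc}, its centered version divided by $n$ tends to $0$ in probability, and the exponential moments of this quotient tend to $1$. The assertion follows from Theorem \ref{thm:clt} and \eqref{eq:mgf}.
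\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coding}]
(i) Put $\rho=t_n/n$ and $\tau=\rho/(1+\rho)$, so that $n\tau\to t$. Let $P_n$ maximize $E_n(\rho,\cdot)$. By Lemma \ref{lem:gal},
\[
h_{P_n}(\Lambda_n)\ge F_n(\rho)\ge Cn^2-O(n),
\]
and Theorem \ref{thm:clt} applies. We use Lemma \ref{lem:gal}(i) with $q=\hat q_n$. The factor coming from $A_n$ is given by \eqref{eq:mgf}. The factor coming from $S_n$ is bounded from below by Jensen's inequality and \eqref{eq:Spart}. We obtain
\[
\sum_{x\in\Gamma_n}P_n(x)\exp\Big(-\tau\big[\hat m_n(x)-nt\sigma_n(x)^2/2-F_n(\rho)\big]\Big)\le1+o(1).
\]
For fixed $\eta>0$, the set of $x\in\Gamma_n$ for which the square bracket is at least $-\eta n$ therefore has probability at least $1-e^{-t\eta}-o(1)$. We can choose $\eta=\eta_n\to0$ so slowly that this probability is at least $1/n$.

The functions $\sigma_n$ are uniformly bounded. We split the set just described according to the value of $\lfloor n\sigma_n(x)\rfloor$ and keep the most likely part $\Gamma_n'$. Then $P_n(\Gamma_n')\ge n^{-3}$ for large $n$. Along a subsequence, $\sigma_n$ converges uniformly on $\Gamma_n'$ to some $\sigma\in[\sqrt{V_-},\sqrt{V_+}]$. Lemma \ref{lem:refill} applies with
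\[
b_n=F_n(\rho)+nt\sigma^2/2-o(n).
\]
By Shannon's random coding bound \cite{Sh57}, see also \cite[Theorem 2]{PPV10}, for all $M$ and $\gamma>0$ there is a code of size $M$ with average error probability at most
\[
\Prob\big(\imath^{P_n'}_{D_n}\le\log M+\gamma\big)+e^{-\gamma}.
\]
Fix $\eta>0$, and take $\gamma=\eta n$ and $\log M\le b_n+n(\zeta\sigma-2\eta)$. The upper limit of the bound is then at most $\Prob(\sigma N\le\zeta\sigma-\eta)<\varepsilon$. This is also true for $\sigma=0$. Since $\eta$ is arbitrary, (i) follows.

(ii) By (i) with $t_n=1$ and Lemma \ref{lem:gal}(iii), we have $\log M^*(n,\varepsilon)\ge Cn^2-O(n)$. Take a code of maximal size and keep only the messages whose conditional error probability is at most $\varepsilon+1/n$. By Markov's inequality, their number $M$ satisfies $M\ge M^*(n,\varepsilon)/(n+1)$. Denote their codewords by $x_j$ and their disjoint decoding sets by $\mathcal D_j$. Let $P_n$ be the law of $x_j$ for a uniformly chosen $j$. For every positive density $q$ and every $\gamma\in\R$,
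\begin{equation}\label{eq:test}
\int_{\mathcal D_j}q\,dy\ge e^{-\gamma}\Big(1-\varepsilon-\frac1n-\Prob\Big(\log\frac{W_{\Lambda_n}(Y|x_j)}{q(Y)}>\gamma\,\Big|\,X=x_j\Big)\Big).
\end{equation}

We first check the hypothesis of Theorem \ref{thm:clt}, following \cite{PV14}. Take $q=q_{\Lambda_n}^{P_n}$ and $\gamma=\E[\imath^{P_n}_{\Lambda_n}|X=x_j]+an$. If $a$ is large in terms of $\varepsilon$, Lemma \ref{lem:conc} and Chebyshev's inequality show that the outer bracket in \eqref{eq:test} is at least $(1-\varepsilon)/2$ for large $n$. Summing over $j$ and using Jensen's inequality gives
\[
h_{P_n}(\Lambda_n)\ge\log M-O(n)\ge Cn^2-O(n).
\]
Thus Theorem \ref{thm:clt} applies.

At least half of the messages satisfy $\int_{\mathcal D_j}\hat q_n\,dy\le2/M$. Splitting according to $\sigma_n$ as in (i), we find along a subsequence sets $\Gamma_n'\subset\Gamma_n$ of codewords of such messages with the following properties: $P_n(\Gamma_n')\ge n^{-3}$, and $\sigma_n$ converges uniformly on $\Gamma_n'$ to some $\sigma\in[\sqrt{V_-},\sqrt{V_+}]$.

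Fix $\eta>0$. For $x_j\in\Gamma_n'$, use \eqref{eq:test} with $q=\hat q_n$ and $\gamma=\hat m_n(x_j)+n(\zeta\sigma+2\eta)$. By Theorem \ref{thm:clt} and \eqref{eq:Spart}, the probability in \eqref{eq:test} is, uniformly and asymptotically, at most $\Prob(\sigma N\ge\zeta\sigma+\eta)<1-\varepsilon$. Hence $\log M\le\gamma+O(1)$. Since $\eta$ is arbitrary,
\[
\hat m_n\ge b_n:=\log M^*(n,\varepsilon)-n\zeta\sigma-o(n)\qquad\text{on }\Gamma_n'.
\]
Lemmas \ref{lem:refill} and \ref{lem:gal}(ii) now give, for every $t>0$,
\[
F_n(t/n)\ge-\frac nt\log\E\exp\Big(-\frac tn\,\imath_{D_n}^{P_n'}\Big)\ge b_n-nt\sigma^2/2-o(n),
\]
which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\varepsilon=\Phi(-z)$, so that $\zeta=-z$. It suffices to prove each inequality along a subsequence of an arbitrary sequence.

For the upper bound, take $\sigma$ from Proposition \ref{prop:coding}(ii). If $\sigma>0$, choose $t=z/\sigma$. Then $t\sigma^2/2-z\sigma=-z^2/(2t)$, and therefore
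\[
\log M^*(n,\varepsilon)\le F_n(t/n)-\frac{nz^2}{2t}+o(n)\le R_n(z)+o(n).
\]
If $\sigma=0$, we obtain $\log M^*(n,\varepsilon)\le R_n(z)+nz^2/(2t)+o(n)$ for every $t$, and we let $t\to\infty$.

For the lower bound, the choice $\rho=1/n$ shows that $R_n(z)\ge C_n-O(n)$. Since $F_n\le C_n$, the supremum defining $R_n(z)$ can be restricted to $\rho\ge t_-/n$ for some constant $t_->0$. Fix $t_+>t_-$. As $F_n$ is nonincreasing, replacing $\rho$ by $\min(\rho,t_+/n)$ lowers the expression in the supremum by at most $nz^2/(2t_+)$. So there are $t_n\in[t_-,t_+]$ with
\[
F_n(t_n/n)-\frac{nz^2}{2t_n}\ge R_n(z)-\frac{nz^2}{2t_+}-1 .
\]
We may assume that $t_n\to t$. For every $\sigma$ we have $t\sigma^2/2-z\sigma\ge-z^2/(2t)$. Proposition \ref{prop:coding}(i) thus gives
\[
\log M^*(n,\varepsilon)\ge R_n(z)-\frac{nz^2}{2t_+}-o(n).
\]
Letting $t_+\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strassen}]
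For fixed $t$ and large $n$, Lemma \ref{lem:gal}(iii) gives $C_n-ctn\le F_n(t/n)\le C_n$. Insert these bounds in the two parts of Proposition \ref{prop:coding}, and let $t\to0$.
\end{proof}

\subsection{Proofs of Section \ref{sec3-3}}\label{sec4-5}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
As $g$ is not constant, $\Capa(\{0\})>0$. Using only the outputs on a sparse sublattice shows that $C>0$. Fix $r$ with $Cr^2-4c_1r\ge1$. Let $X$ have law $\mu\in\cM$, and put
\[
s=(g(X^v))_{v\in\Lambda_n},\qquad\hat s=\E[s|Y_{\Lambda_n}].
\]

Let $B\subset\Lambda_n$ be a square of side $r$. Denote by $\pi$ and $\pi'$ the conditional laws of $s_B$ given $Y_{\Lambda_n\setminus B}$ and given $Y_{\Lambda_n}$, and by $\nu$ and $\nu'$ the traces of their covariance matrices. The mutual information of a unit Gaussian channel is at most half the total variance of the signal. By \eqref{eq:areamu},
\[
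\E\nu\ge2h_\mu(B|\Lambda_n\setminus B)\ge2 .
\]
Bayes' formula gives $\pi'\ge e^{-\sum_{v\in B}\xi(Y_v)}\pi$, and hence $\nu'\ge e^{-\sum_{v\in B}\xi(Y_v)}\nu$. Given $X$ and $Y_{\Lambda_n\setminus B}$, the exponential factor has mean at least $e^{-cr^2}$. Therefore $\E\|s_B-\hat s_B\|^2\ge2e^{-cr^2}$. Summing over disjoint squares gives
\[
\E\|s-\hat s\|^2\ge c'n^2
\]
for $n\ge r$, where $c'>0$ does not depend on $\mu$.

Given $X$, the gradient of $\imath^\mu_{\Lambda_n}$ with respect to the noise $Z$ is $s-\hat s$. Projecting on the linear functions of $Z$ and integrating by parts gives $\Var(\imath^\mu_{\Lambda_n}|X)\ge\|\E[s-\hat s|X]\|^2$. Since $\E\langle s-\hat s,s\rangle=\E\|s-\hat s\|^2$, the Cauchy--Schwarz inequality yields
\[
n^2V_n(\mu)\ge\frac{\big(\E\|s-\hat s\|^2\big)^2}{\E\|s\|^2}\ge\frac{c'^2}{\max g^2}\,n^2 .
\]
Thus $V_->0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:error}]
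We first show that for $0<a<b$
\begin{equation}\label{eq:gap}
\liminf_{n\to\infty}\frac{R_n(a)-R_n(b)}{n}>0 .
\end{equation}
Choose $t$ with $tV_-/2-b\sqrt{V_+}\ge1$. Proposition \ref{prop:coding}(i) and Theorem \ref{thm:main} give $F_n(t/n)\le R_n(b)-n+o(n)$. Since $F_n$ is nonincreasing, for large $n$ the supremum defining $R_n(b)$ can be restricted to $\rho\le t/n$. Hence $R_n(a)\ge R_n(b)+(b^2-a^2)n/(2t)$, which proves \eqref{eq:gap}.

Put $z=\sqrt{2E}$ and let $0<z_1<z_1'<z<z_2'<z_2$. For large $n$ we have $z_1'^2/2<\mathcal E_n(M_n)<z_2'^2/2$. By the definition of $R_n$, this implies
\[
R_n(z_2')\le\log M_n\le R_n(z_1').
\]
By \eqref{eq:gap} and Theorem \ref{thm:main}, $M^*(n,\Phi(-z_2))<M_n<M^*(n,\Phi(-z_1))$ for large $n$. Deleting the worst messages of a code does not increase its average error probability. Consequently,
\[
\Phi(-z_2)\le\varepsilon^*(n,M_n)\le\Phi(-z_1)
\]
for large $n$. Letting $z_1$ and $z_2$ tend to $z$ completes the proof.
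\end{proof}

\end{document}
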